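\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem*}{Problem}

\title{Tilting Sheaves on Threefolds: Flops and Blow-Ups}
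\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is not known whether every smooth projective toric threefold has a tilting object. In this paper we give a partial answer. We show that any chain of threefold flops, however long, induces a derived equivalence which takes sufficiently positive vector bundles to sheaves of projective dimension at most one. We show also that tilting sheaves of this kind can be lifted to blow-ups. It follows that if a threefold is $K$-equivalent to one with a tilting bundle, then it has a tilting sheaf, and so do all of its iterated blow-ups in points and smooth rational curves. Any number of flopped curves may be among the centres. The main tool is a class of one-dimensional complexes which is preserved when one crosses a flopping wall.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $X$ is a smooth projective variety, and write $D(X)$ for its bounded derived category of coherent sheaves. An object $T \in D(X)$ is \emph{tilting} if it generates $D(X)$ and $\Ext^i(T,T)=0$ for all $i \neq 0$. Such an object identifies $D(X)$ with the derived category of the finite-dimensional algebra $\End(T)$ \cite{Baer,Bondal}. The first example was Beilinson's tilting bundle on projective space \cite{Beilinson}, and toric varieties are the obvious place to look for more.

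King conjectured that every smooth complete toric variety has a tilting object which is a sum of line bundles \cite{King}. This is false, even for surfaces \cite{HP:counterexample} and even for Fano varieties \cite{Efimov}. On the other hand, Kawamata proved that every smooth projective toric variety has a full exceptional collection \cite{Kawamata:toric,Kawamata:toric2}. His collections need not be strong, and so they leave the following question open.

\begin{problem*}
Does every smooth projective toric variety have a tilting object?
\end{problem*}

Hille and Perling showed that the answer is yes for surfaces \cite{HP:tilting}. It is also yes for toric varieties of Picard number at most two \cite{CMR}, for toric Fano stacks of Picard number at most two \cite{BH}, and for toric Fano threefolds and fourfolds \cite{BT,Uehara,PN}. In general the Problem is open from dimension three onwards.

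The method of Hille and Perling is to begin with a minimal surface and to carry a tilting bundle through a sequence of blow-ups. In dimension three one meets flops as well as blow-ups, and these two operations do not fit together well. A flop induces a derived equivalence \cite{Bridgeland}, so it preserves tilting objects, but it can turn a vector bundle into a complex. If we treat a chain of flops one flop at a time then our bound on the length of this complex grows with the length of the chain. To cross a blow-up, however, one needs to control the restriction of the tilting object to the centre. The difficulty is therefore greatest when the centre lies in a curve which has been flopped.

In this paper we prove three things:
\begin{enumerate}
\item[(I)] the equivalences along a chain of threefold flops can be chosen so that the whole chain does no more damage than a single flop: sufficiently positive bundles go to sheaves of projective dimension at most one (Theorem~\ref{thm:flops});
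\item[(II)] in any dimension, a tilting sheaf of projective dimension at most one gives rise to another such sheaf on the blow-up in any smooth centre which has a tilting bundle (Theorem~\ref{thm:blowups});
\item[(III)] these two steps can be alternated any number of times, provided that each chain of flops avoids the curves which lie over those produced by earlier chains (Theorem~\ref{thm:main}).
\end{enumerate}
In particular, if $Y$ is a smooth projective threefold with a tilting bundle and $Z$ is a smooth projective threefold which is $K$-equivalent to $Y$, then every iterated blow-up of $Z$ in points and smooth rational curves has a tilting sheaf. There is no restriction on the Picard number, on the number of flops, on the positivity of the anticanonical class, or on the position of the centres.

These results fall short of solving the Problem, even for threefolds. We do not know how to remove the proviso in (III), and we do not claim that every smooth projective toric threefold can be reached by a sequence which satisfies it. The point at which our argument stops is identified at the end of Section~\ref{sec:flops}.

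The main new ingredient is (I). There are two natural equivalences attached to a flop, and in the stringy K\"ahler moduli space they correspond to passing on one side or the other of the conifold point. We make all of these choices at once, by fixing a single infinitesimal $B$-field along the whole chain. This way of thinking about flops comes from work of Aspinwall \cite{Aspinwall} and from Toda's study of stability conditions on one-dimensional sheaves \cite{Toda:small,Toda:BPS}. The function $\mu$ used below is, up to sign, an infinitesimal form of the real part of Toda's central charge, although we will not need stability conditions themselves. The proof of (II) adapts the universal extensions of Hille--Perling \cite{HP:tilting}.

\subsection*{Conventions} We work over $\CC$. Varieties are irreducible, points are closed, and sheaves are coherent. An object \emph{generates} $D(X)$ if it lies in no proper thick subcategory. We write $\Hom^i(E,F)$ for $\Hom(E,F[i])$ and $\cH^i(F)$ for the cohomology sheaves of $F$. Two smooth projective varieties are \emph{$K$-equivalent} if they have a common resolution on which the pullbacks of their canonical divisors agree.

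\subsection*{Outline of the Paper} Section~\ref{sec:statement} contains the precise statements. Section~\ref{sec:theory} contains three lemmas from homological algebra. We treat flops in Section~\ref{sec:flops} and blow-ups in Section~\ref{sec:blowups}, and in Section~\ref{sec:example} we apply the results to a family of toric threefolds.

\section{Statement of the Results}
\label{sec:statement}

\subsection*{Short Sheaves}

Call a sheaf $T$ on a smooth variety \emph{short} if each of its stalks has projective dimension at most one. Write $\Sing T$ for the closed set where $T$ is not locally free. An extension of short sheaves is short. By the Auslander--Buchsbaum formula, the associated points of a short sheaf have codimension at most one. Thus a short sheaf $T$ is torsion-free if $\Sing T$ has codimension at least two.

\subsection*{Chains of Flops}

A \emph{flop} is a birational map $Z \dashrightarrow Z^+$ of smooth projective threefolds which fits into a diagram
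\[
Z \xrightarrow{\ f\ } W \xleftarrow{\ f^+\ } Z^+ .
\]
Here $W$ is normal and projective, $f$ and $f^+$ are small crepant contractions of relative Picard number one, and the strict transform of an $f$-ample divisor is $f^+$-anti-ample. The exceptional curves may be reducible and may have any normal bundle.

A \emph{chain of flops} is a composition
\[
Y = Z_0 \dashrightarrow Z_1 \dashrightarrow \cdots \dashrightarrow Z_m = Z
\]
of flops. Let $U \subset Y$ be the open set of points whose successive images avoid the exceptional curves of every flop in the chain. We regard $U$ as an open subset of each $Z_i$, and call
\begin{align*}
\Gamma = Y \setminus U && \text{and} && \Gamma^+ = Z \setminus U
\end{align*}
the \emph{initial locus} and the \emph{final locus} of the chain. Both have dimension at most one. We do not assume that $\Gamma$ can be contracted, and a curve may be flopped many times in the course of the chain.

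Any two $K$-equivalent smooth projective threefolds are connected by a chain of flops. This is \cite[Theorem~4.6]{Kawamata:DK}, together with the fact that threefold flops preserve smoothness \cite{Kollar}.

\subsection*{The Theorems}

\begin{thm} \label{thm:flops}
Let $Y \dashrightarrow Z$ be a chain of flops, with $U$ and $\Gamma$ as above, and let $H$ be a very ample line bundle on $Y$. There is an equivalence $\Phi \colon D(Y) \to D(Z)$ such that:
\begin{itemize}
\item[(a)] $\Phi(E)|_U \cong E|_U$ for all $E \in D(Y)$;
\item[(b)] if $T$ is a short sheaf on $Y$ and $\Gamma \cap \Sing T$ is finite, then $\Phi(T \otimes H^k)$ is a short sheaf for all $k \gg 0$.
\end{itemize}
\end{thm}

\begin{thm} \label{thm:blowups}
Let $Z$ be a smooth projective variety of any dimension, and let $\pi \colon X \to Z$ be the blow-up in a smooth subvariety $C$ of codimension at least two. Suppose that $C$ has a tilting bundle and that $Z$ has a short tilting sheaf $T$. Then $X$ has a short tilting sheaf $T'$ with $\Sing T' \subset \pi^{-1}(\Sing T)$.
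\end{thm}

To combine these, consider a sequence $X_0, X_1, \ldots, X_n$ of smooth projective threefolds, together with closed subsets $\Sigma_i \subset X_i$ where $\Sigma_0 = \varnothing$. Call the sequence \emph{admissible} if, for each $i<n$, either:
\begin{itemize}
\item[(A)] $X_{i+1} \to X_i$ is the blow-up in a point or a smooth rational curve, and $\Sigma_{i+1}$ is the preimage of $\Sigma_i$; or
\item[(B)] $X_i \dashrightarrow X_{i+1}$ is a chain of flops whose initial locus meets $\Sigma_i$ in a finite set, and $\Sigma_{i+1} = \Gamma^+ \cup (\Sigma_i \cap U)$.
\end{itemize}
Note that the centre in (A) is allowed to lie inside $\Sigma_i$.

\begin{thm} \label{thm:main}
Let $X_0,\ldots,X_n$ be an admissible sequence, and suppose that $X_0$ has a tilting bundle. Then $X_n$ has a short tilting sheaf which is locally free outside $\Sigma_n$. Every smooth projective threefold which is $K$-equivalent to $X_n$ has a tilting object.
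\end{thm}

\begin{cor} \label{cor:main}
Let $Y$ and $Z$ be $K$-equivalent smooth projective threefolds, and suppose that $Y$ has a tilting bundle. Then $Z$ has a torsion-free tilting sheaf. If $X$ is any iterated blow-up of $Z$ in points and smooth rational curves then $X$ has a tilting sheaf, and every smooth projective threefold which is $K$-equivalent to $X$ has a tilting object.
\end{cor}

\section{General Theory}
\label{sec:theory}

\subsection*{Recognizing Short Sheaves}

\begin{lemma} \label{lem:short}
Let $X$ be a smooth variety, let $T \in D(X)$, and let $V$ be the set of points $x$ such that $\Hom^i(T,\cO_x) = 0$ for all $i \notin \{0,1\}$. Then $V$ is open. If $V = X$ and $T$ is a sheaf on some non-empty open set, then $T$ is a short sheaf.
\end{lemma}

\begin{proof}
In the minimal free resolution of $T$ over $\cO_{X,x}$, the term in degree $-i$ has rank $\dim \Hom^i(T,\cO_x)$. Thus $x \in V$ if and only if, on a neighbourhood of $x$, $T$ is isomorphic to a complex of free sheaves in degrees $-1$ and $0$. This is an open condition. If it holds everywhere then $\cH^{-1}(T)$ is torsion-free, and so it is zero if it vanishes on a non-empty open set.
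\end{proof}

\subsection*{Universal Extensions}

Let $K$ and $G$ be sheaves on a smooth projective variety. A basis of $\Ext^1(K,G)$ defines an exact sequence
\begin{equation} \label{eq:universal}
0 \longrightarrow G^{\oplus r} \longrightarrow \widetilde{K} \longrightarrow K \longrightarrow 0,
\end{equation}
called the \emph{universal extension}. For each direct summand $G'$ of $G$, the connecting map
\[
\Hom(G^{\oplus r},G') \longrightarrow \Ext^1(K,G')
\]
is surjective. The next lemma is essentially contained in \cite{HP:tilting}.

\begin{lemma} \label{lem:universal}
Suppose that
\begin{align*}
\Ext^{>0}(G,G) = 0, && \Ext^{>0}(K,K) = 0, && \RHom(G,K) = 0, && \Ext^{>1}(K,G) = 0.
\end{align*}
Then $G \oplus \widetilde{K}$ has no self-extensions of non-zero degree, and it generates the same thick subcategory as $G \oplus K$.
\end{lemma}

\begin{proof}
All of the objects are sheaves, so we need only consider degrees $i>0$. Applying $\Hom(G,-)$ to \eqref{eq:universal} gives $\Ext^i(G,\widetilde{K}) = 0$. Applying $\Hom(-,G)$ and using the surjectivity of the connecting map gives $\Ext^i(\widetilde{K},G) = 0$. Applying $\Hom(-,K)$ gives $\Ext^i(\widetilde{K},K) = \Ext^i(K,K) = 0$. The last two statements imply that $\Ext^i(\widetilde{K},\widetilde{K}) = 0$. The claim about generation is clear from \eqref{eq:universal}.
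\end{proof}

\subsection*{Tilting by an Additive Function}

Let $\cD$ be a triangulated category, and let $\mu$ be a homomorphism from its Grothendieck group to a totally ordered abelian group. If $\cB$ is the heart of a bounded t-structure on $\cD$, set
\begin{align*}
\cB_+ &= \{ B \in \cB : \text{$\mu(Q) \geq 0$ for every quotient $Q$ of $B$ in $\cB$} \}, \\
\cB_- &= \{ A \in \cB : \text{$\mu(G) < 0$ for every non-zero subobject $G$ of $A$ in $\cB$} \}.
\end{align*}
Let $\cB^\mu$ be the class of objects $F \in \cD$ whose cohomology with respect to $\cB$ satisfies
\begin{align*}
H^{-1}(F) \in \cB_-, && H^0(F) \in \cB_+, && H^i(F) = 0 \quad \text{for $i \neq -1,0$.}
\end{align*}
The class $\cB_+$ is closed under quotients and extensions, and $\cB_-$ is closed under subobjects and extensions. The long exact sequence in cohomology therefore shows that $\cB^\mu$ is closed under extensions. It is the smallest such class which contains $\cB_-[1]$ and $\cB_+$.

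Recall from \cite{HRS} that a torsion pair $(\cT,\cF)$ in $\cB$ determines a new heart $\cB'$, the \emph{tilt} of $\cB$. Its objects are those with $H^{-1} \in \cF$, $H^0 \in \cT$, and no other cohomology.

\begin{lemma} \label{lem:tilt}
If $\mu(F) < 0$ for every non-zero $F \in \cF$ then $\cB^\mu = (\cB')^\mu$.
\end{lemma}

\begin{proof}
Throughout the proof, $H^i$ denotes cohomology with respect to $\cB$. For $G \in \cB$ write
\[
0 \to G_t \to G \to G_f \to 0
\]
for the exact sequence with $G_t \in \cT$ and $G_f \in \cF$. Since both classes are closed under extensions, four inclusions suffice.

\emph{First, $\cB_+ \subset \cB'_+$.} Let $B \in \cB_+$. Then $\mu(B_f) \geq 0$, so $B_f = 0$ and $B \in \cB'$. If $Q$ is a quotient of $B$ in $\cB'$ then $H^0(Q)$ is a quotient of $B$ in $\cB$. Hence
\[
\mu(Q) = \mu\big(H^0(Q)\big) - \mu\big(H^{-1}(Q)\big) \geq 0 .
\]

\emph{Second, $\cB_-[1] \subset (\cB')^\mu$.} Let $A \in \cB_-$. Every quotient of $A_f[1]$ in $\cB'$ has $H^0 = 0$, so it lies in $\cF[1]$ and has $\mu \geq 0$. Thus $A_f[1] \in \cB'_+$. Now let $G$ be a non-zero subobject of $A_t$ in $\cB'$, with quotient $Q$. Then $H^{-1}(G) = 0$, and there is an exact sequence
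\[
0 \to H^{-1}(Q) \to G \to A_t
\]
in $\cB$. So $G$ is an extension of a subobject of $A$ by an object of $\cF$, and $\mu(G) < 0$. Thus $A_t \in \cB'_-$. It follows that $A[1]$, which is an extension of $A_f[1]$ by $A_t[1]$, lies in $(\cB')^\mu$.

\emph{Third, $\cB'_- \subset \cB_-$.} Let $A \in \cB'_-$. Its subobject $H^{-1}(A)[1]$ has $\mu \geq 0$ and so vanishes, whence $A \in \cT$. Let $G$ be a non-zero subobject of $A$ in $\cB$. The objects $G_t$, $A$, and $A/G_t$ all lie in $\cT$, so $G_t$ is a subobject of $A$ in $\cB'$. Hence $\mu(G) = \mu(G_t) + \mu(G_f) < 0$.

\emph{Fourth, $\cB'_+ \subset \cB^\mu$.} Let $B \in \cB'_+$. We have $H^{-1}(B) \in \cF \subset \cB_-$. Let $Q = H^0(B)/G$ be a quotient of $H^0(B)$ in $\cB$. Then $H^0(B)/G_t$ is a quotient of $H^0(B)$, and hence of $B$, in $\cB'$. So
\[
\mu(Q) = \mu\big(H^0(B)/G_t\big) - \mu(G_f) \geq 0,
\]
and $H^0(B) \in \cB_+$.
\end{proof}

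\section{Flops}
\label{sec:flops}

In this section we prove Theorem~\ref{thm:flops}.

\subsection*{Perverse Coherent Sheaves}

Consider a flop as in Section~\ref{sec:statement}. The classes
\begin{align*}
\cF_{-1} &= \{ F \in \coh Z : f_* F = 0 \}, \\
\cF_0 &= \{ F \in \coh Z : \text{$f_* F = 0$, and $\Hom(N,F) = 0$ for all sheaves $N$ with $Rf_* N = 0$} \}
\end{align*}
are the torsion-free parts of two torsion pairs in $\coh Z$ \cite[\S3.1]{VdB}. Write $\Per_{-1}(Z)$ and $\Per_0(Z)$ for the corresponding tilts, and define $\Per_{-1}(Z^+)$ and $\Per_0(Z^+)$ similarly using $f^+$. We will use the following result: see \cite[Theorem~1.1 and \S4]{Bridgeland} and \cite[Theorem~4.4.2]{VdB}.

\begin{thm}[Bridgeland] \label{thm:bridgeland}
There is an equivalence $\Psi \colon D(Z) \to D(Z^+)$ which satisfies $Rf^+_* \circ \Psi \cong Rf_*$ and takes $\Per_{-1}(Z)$ onto $\Per_0(Z^+)$. \qed
\end{thm}

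The first property implies that, for every $E \in D(Z)$, the objects $\Psi(E)$ and $E$ are isomorphic away from the exceptional curves. Exchanging the roles of $Z$ and $Z^+$ and then taking the inverse gives a second equivalence $D(Z) \to D(Z^+)$. We need to choose between these two at each flop in the chain.

\subsection*{Step 1: The Additive Function}

For a smooth projective threefold $Z$, let $\coh_1 Z$ be the category of sheaves whose support has dimension at most one. It is the heart of a bounded t-structure on the category $D_1(Z) \subset D(Z)$ of complexes with such support. An object $F \in D_1(Z)$ has a fundamental one-cycle $[F]$, and the Riemann--Roch theorem gives
\begin{equation} \label{eq:RR}
\chi(E,F) = \rank(E)\, \chi(F) - c_1(E) \cdot [F] \qquad \text{for all $E \in D(Z)$.}
\end{equation}
Given a divisor $\theta$ on $Z$, set
\[
\mu(F) = \big( \chi(F), \, {-\theta} \cdot [F] \big) \in \ZZ^2,
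\]
and order $\ZZ^2$ lexicographically. One can think of $\mu(F)$ as $\chi(F) - \epsilon\, \theta \cdot [F]$ with $\epsilon$ a positive infinitesimal. Define
\[
\mathcal{A}(Z,\theta) = (\coh_1 Z)^\mu .
\]
A non-zero sheaf with finite support has $\mu > 0$. Consequently:
\begin{itemize}
\item[(i)] every skyscraper sheaf $\cO_z$ lies in $\mathcal{A}(Z,\theta)$;
\item[(ii)] if $F \in \mathcal{A}(Z,\theta)$ then $\cH^i(F) = 0$ for $i \neq -1,0$, and $\cH^{-1}(F)$ has no non-zero subsheaf with finite support.
\end{itemize}

\subsection*{Step 2: Crossing One Wall}

\begin{proposition} \label{prop:wall}
Let $Z \dashrightarrow Z^+$ be a flop, let $\theta$ be an $f$-ample divisor on $Z$, and let $\theta^+$ be its strict transform. Then the equivalence $\Psi$ of Theorem~\ref{thm:bridgeland} takes $\mathcal{A}(Z,\theta)$ onto $\mathcal{A}(Z^+,\theta^+)$.
\end{proposition}

\begin{proof}
Since $\Psi$ changes objects only along the exceptional curves, it takes $D_1(Z)$ onto $D_1(Z^+)$. We check that it preserves $\mu$. Let $L^+$ be a line bundle on $Z^+$, and let $L$ be its strict transform on $Z$. The complex $\Psi^{-1}(L^+)$ agrees with $L$ outside a set of codimension two, so it has rank one and determinant $L$. By \eqref{eq:RR},
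\[
\chi(L^+,\Psi F) = \chi(\Psi^{-1} L^+,F) = \chi(L,F) \qquad \text{for all $F \in D_1(Z)$.}
\]
Taking $L = \cO$ and $L = \cO(\theta)$ gives $\mu(\Psi F) = \mu(F)$.

Next we compare hearts. A sheaf $F$ with $f_* F = 0$ is supported on the exceptional curves. The two torsion pairs above therefore restrict to torsion pairs in $\coh_1 Z$, with the same torsion-free parts, and the tilts are $\Per_p(Z) \cap D_1(Z)$ for $p = -1,0$. The same holds on $Z^+$.

Let $F \in \cF_{-1}$ be non-zero. Then $\chi(F) = -\operatorname{length} R^1 f_* F \leq 0$. Furthermore $[F]$ is a non-zero effective sum of exceptional curves, so $\theta \cdot [F] > 0$. Thus $\mu(F) < 0$, and Lemma~\ref{lem:tilt} gives
\[
\mathcal{A}(Z,\theta) = \big( \Per_{-1}(Z) \cap D_1(Z) \big)^\mu .
\]

Now let $F$ be a non-zero sheaf in the class $\cF_0$ on $Z^+$. Again $\chi(F) = -\operatorname{length} R^1 f^+_* F$. If this were zero then we would have $Rf^+_* F = 0$, and the definition of $\cF_0$ would force $\Hom(F,F) = 0$. Thus $\chi(F) < 0$, and Lemma~\ref{lem:tilt} gives
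\[
\mathcal{A}(Z^+,\theta^+) = \big( \Per_0(Z^+) \cap D_1(Z^+) \big)^\mu .
\]
The equivalence $\Psi$ identifies the hearts on the right-hand sides of these two equations and preserves $\mu$. The result follows.
\end{proof}

\subsection*{Step 3: Crossing All of the Walls}

Let $Y = Z_0 \dashrightarrow \cdots \dashrightarrow Z_m = Z$ be a chain of flops. Strict transform identifies the Picard groups of the $Z_i$. Each flop gives a non-zero linear function on this common group, namely the degree on an exceptional curve. Choose a divisor $\theta$ on which none of these finitely many functions vanishes, and write $\theta_i$ for the corresponding divisor on $Z_i$.

Our contractions have relative Picard number one. So, for the flop $Z_i \dashrightarrow Z_{i+1}$, exactly one of $\theta_i$ and $\theta_{i+1}$ is relatively ample. In the first case let $\Phi_i \colon D(Z_i) \to D(Z_{i+1})$ be the equivalence of Theorem~\ref{thm:bridgeland}. In the second case let $\Phi_i$ be the inverse of the equivalence which that Theorem attaches to $Z_{i+1} \dashrightarrow Z_i$. In either case Proposition~\ref{prop:wall} shows that $\Phi_i$ takes $\mathcal{A}(Z_i,\theta_i)$ onto $\mathcal{A}(Z_{i+1},\theta_{i+1})$. Set
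\[
\Phi = \Phi_{m-1} \circ \cdots \circ \Phi_0 .
\]
This satisfies part (a) of Theorem~\ref{thm:flops}. Using (i) and (ii) from Step~1, we obtain:

\begin{cor} \label{cor:points}
For each $z \in \Gamma^+$ there is an exact triangle
\[
A_z[1] \longrightarrow \Phi^{-1}(\cO_z) \longrightarrow B_z \longrightarrow A_z[2]
\]
where $A_z$ and $B_z$ are sheaves supported on $\Gamma$, and $A_z$ has no non-zero subsheaf with finite support. \qed
\end{cor}

\subsection*{Step 4: Twisting}

Let $T$ be a short sheaf on $Y$ such that $\Gamma \cap \Sing T$ is finite, and set $T_k = T \otimes H^k$. Let $G$ be any sheaf supported on $\Gamma$. Then $\sHom(T_k,G)$ has support of dimension at most one, $\sExt^1(T_k,G)$ has finite support, and the higher $\sExt$ sheaves vanish. The local-to-global spectral sequence gives
\[
\Ext^i(T_k,G) = 0 \qquad \text{for $i \notin \{0,1\}$.}
\]

Fix $z \in \Gamma^+$, and apply this with $G = A_z$ and $G = B_z$. Corollary~\ref{cor:points} shows that $\Hom^i(\Phi T_k,\cO_z)$ vanishes for $i \notin \{-1,0,1\}$, and that
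\begin{align} \label{eq:minusone}
\Hom^{-1}(\Phi T_k,\cO_z) = H^0\big(Y, M \otimes H^{-k}\big) && \text{where} && M = \sHom(T,A_z).
\end{align}

We claim that the dimension of \eqref{eq:minusone} is a non-increasing function of $k$, and is zero for $k \gg 0$. Locally $M$ is a subsheaf of a sum of copies of $A_z$, so it has no non-zero subsheaf with finite support. Choose a section $s$ of $H$ which does not vanish at any associated point of $M$. Multiplication by $s$ gives injections
\[
H^0(M \otimes H^{-k-1}) \longrightarrow H^0(M \otimes H^{-k}),
\]
and these are bijections for $k \gg 0$. For such $k$, any section of $M \otimes H^{-k}$ is divisible by every power of $s$. By Krull's theorem it vanishes near the ample divisor $\{s = 0\}$. Its support is therefore finite, and so it is zero. This proves the claim.

Let $V_k \subset Z$ be the open set which Lemma~\ref{lem:short} associates to $\Phi(T_k)$. Each $V_k$ contains $U$, by part~(a). The claim shows that $V_k \subset V_{k+1}$ and that every point of $\Gamma^+$ lies in some $V_k$. As $Z$ is Noetherian, $V_k = Z$ for all $k \gg 0$. Since $\Phi(T_k)$ is a sheaf on $U$, Lemma~\ref{lem:short} shows that it is a short sheaf. This completes the proof of Theorem~\ref{thm:flops}. \qed

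\subsection*{Aside: Where the Method Stops}

The hypothesis on $\Gamma \cap \Sing T$ cannot simply be dropped from part (b). Suppose that $\Sing T$ contains a curve which lies in the support of some $B_z$. Then the sheaf
\[
\sExt^1(T,B_z) = \sExt^1(T,\cO_Y) \otimes B_z
\]
has one-dimensional support, and so
\[
\Hom^2(\Phi T_k,\cO_z) = H^1\big(Y, \sExt^1(T,B_z) \otimes H^{-k}\big)
\]
is non-zero for $k \gg 0$. Thus $\Phi(T_k)$ is not a short sheaf. It is still a tilting object if $T$ is, but Theorem~\ref{thm:blowups} no longer applies to it.

\section{Blow-Ups}
\label{sec:blowups}

In this section we prove Theorem~\ref{thm:blowups}, and then deduce Theorem~\ref{thm:main}.

\subsection*{Orlov's Decomposition}

Let $c$ be the codimension of $C$, let $j \colon C \to Z$ be the inclusion, and let $N$ be the normal bundle. Write $i \colon E \to X$ for the exceptional divisor, $p \colon E \to C$ for the projection, and $\cO_E(1)$ for $\cO_X(-E)|_E$. Thus $Rp_* \cO_E(e) = \operatorname{Sym}^e N^\vee$ for $e \geq 0$. For $1 \leq k \leq c-1$ define
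\[
\iota_k \colon D(C) \to D(X), \qquad \iota_k(M) = i_*\big(p^* M \otimes \cO_E(-k)\big).
\]
Orlov has proved \cite{Orlov} that $L\pi^*$ and the $\iota_k$ are fully faithful, that their images together generate $D(X)$, and that
\begin{align} \label{eq:orlov}
\RHom\big(L\pi^* F, \iota_k M\big) = 0 && \text{and} && \RHom\big(\iota_l M', \iota_k M\big) = 0 \quad \text{for $l<k$,}
\end{align}
for all $F \in D(Z)$ and $M, M' \in D(C)$.

\subsection*{Step 1: A Generator Made of Short Sheaves}

Locally $L\pi^* T$ is a complex of free sheaves in degrees $-1$ and $0$, and it is a sheaf away from $E$. By Lemma~\ref{lem:short} it is a short sheaf. Call it $G_0$.

Let $P$ be a tilting bundle on $C$, and let $A$ be an ample line bundle on $C$. Set
\begin{align*}
P_k = P \otimes A^{-n_k}, && K_k = \iota_k(P_k), && 1 \leq k \leq c-1,
\end{align*}
where the integers $n_k$ will be chosen in Step~2. Each $K_k$ is a vector bundle on a smooth divisor, and so is short. By Orlov's theorem, none of the sheaves $G_0, K_1,\ldots,K_{c-1}$ has higher self-extensions, and together they generate $D(X)$.

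\subsection*{Step 2: Choosing the Twists}

Duality for the divisor $E$ gives, for any $G \in D(X)$,
\[
R\sHom(K_k,G) \cong i_*\big( p^* P_k^\vee \otimes Li^* G \otimes \cO_E(k-1) \big)[-1].
\]
If $G = G_0$ then $Li^* G = p^* Lj^* T$. Since $p$ is flat, the cohomology sheaves of this complex are pulled back from $C$, and they lie in degrees $-1$ and $0$. If $G = K_l$ then $Li^* G$ has two cohomology sheaves: $p^* P_l \otimes \cO_E(1-l)$ in degree $-1$, and $p^* P_l \otimes \cO_E(-l)$ in degree $0$.

Now let $G$ be one of $G_0, K_1, \ldots, K_{k-1}$. We see that $\sExt^q(K_k,G)$ vanishes for $q \geq 2$, and that for $q = 0,1$ it has the form
\begin{equation} \label{eq:extsheaves}
i_*\big( p^*(M \otimes A^{n_k}) \otimes \cO_E(e) \big),
\end{equation}
where $e \geq 0$ and $M$ is a sheaf on $C$ which does not depend on $n_k$. By Serre's theorems, the sheaves \eqref{eq:extsheaves} are globally generated and have no higher cohomology once $n_k$ is large. Choosing $n_1, n_2, \ldots$ in turn, we can therefore arrange that:
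\begin{itemize}
\item[(a)] $\Ext^{>1}(K_k,G) = 0$ for $G = G_0, K_1, \ldots, K_{k-1}$;
\item[(b)] the sheaf $\sExt^1(K_k,G_0)$ is generated by the image of $\Ext^1(K_k,G_0)$.
\end{itemize}

\subsection*{Step 3: Killing the Extensions}

Define $G_k$ inductively by $G_k = G_{k-1} \oplus \widetilde{K}_k$, where
\[
0 \longrightarrow G_{k-1}^{\oplus r} \longrightarrow \widetilde{K}_k \longrightarrow K_k \longrightarrow 0
\]
is the universal extension. The sheaf $G_{k-1}$ is an iterated extension of copies of $G_0, K_1, \ldots, K_{k-1}$. So \eqref{eq:orlov} gives $\RHom(G_{k-1},K_k) = 0$, and (a) gives $\Ext^{>1}(K_k,G_{k-1}) = 0$. By induction and Lemma~\ref{lem:universal}, $G_k$ is a short sheaf with no self-extensions of non-zero degree, and it generates the same thick subcategory as $G_0, K_1, \ldots, K_k$. Thus $T' = G_{c-1}$ is a short tilting sheaf.

\subsection*{Step 4: Local Freeness}

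Let $x \in X$ be a point such that $T$ is locally free at $\pi(x)$. Since $T$ generates $D(Z)$, its support is all of $Z$. Thus $G_0$ is locally free of positive rank near $x$. Suppose by induction that $G_{k-1}$ is locally free near $x$. Then near $x$ there is an exact sequence
\[
\sHom\big(G_{k-1}^{\oplus r},G_0\big) \longrightarrow \sExt^1(K_k,G_0) \longrightarrow \sExt^1\big(\widetilde{K}_k,G_0\big) \longrightarrow 0 .
\]
As $G_0$ is a summand of $G_{k-1}$, every element of $\Ext^1(K_k,G_0)$ comes from a homomorphism $G_{k-1}^{\oplus r} \to G_0$. By (b), the first map in the sequence is surjective. Hence $\sExt^1(\widetilde{K}_k,\cO_X)$ vanishes at $x$. A short sheaf with this property is free at $x$, as one sees from its minimal free resolution. So $G_k$ is locally free near $x$. This completes the proof of Theorem~\ref{thm:blowups}. \qed

\subsection*{Conclusions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
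We show by induction that $X_i$ has a short tilting sheaf $T$ with $\Sing T \subset \Sigma_i$. This holds for $i = 0$. For a step of type (A), apply Theorem~\ref{thm:blowups}; the centre has the tilting bundle $\cO$ if it is a point, and $\cO \oplus \cO(1)$ if it is $\PP^1$.

For a step of type (B), apply Theorem~\ref{thm:flops}. The object $\Phi(T \otimes H^k)$ is tilting, because it is the image of $T$ under an equivalence. It is a short sheaf for $k \gg 0$, and it is locally free on $U \setminus \Sigma_i$.

Finally, a smooth projective threefold which is $K$-equivalent to $X_n$ is connected to $X_n$ by a chain of flops. It is therefore derived equivalent to $X_n$, and so it has a tilting object.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $X_0 = Y$ and $X_1 = Z$. This is a step of type (B), because $\Sigma_0$ is empty. The set $\Sigma_1$ has dimension at most one, so the resulting tilting sheaf on $Z$ is torsion-free. The remaining steps are all of type (A).
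\end{proof}

\section{Example: Degenerations of $\PP^1 \times \PP^1$}
\label{sec:example}

The torus-invariant curves in a smooth projective toric threefold are smooth and rational. Thus every star subdivision of its fan is a step of type (A), and Corollary~\ref{cor:main} gives:

\begin{cor} \label{cor:toric}
Let $Z$ be a smooth projective toric threefold which is $K$-equivalent to a smooth projective threefold with a tilting bundle. Then every toric threefold obtained from $Z$ by a sequence of equivariant blow-ups has a tilting sheaf. \qed
\end{cor}

We end with a family to which this applies, in which the number of flopped curves is unbounded.

\subsection*{Toric Geometry}

Fix $n \geq 1$. Let $e_1,e_2,e_3$ be the standard basis of $\ZZ^3$, and set $v_{a,b} = (a,b,1)$. Let $\tau$ be a regular unimodular triangulation of the square $[0,n]^2$. Extend $\tau$ to a decomposition of the plane, by adding an outward half-strip on each unit edge of the boundary and a quadrant at each corner. Place this plane at height one in $\ZZ^3 \otimes \mathbb{R}$. The closed cones over its cells, together with the four lower octants, form a smooth complete fan with rays
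\begin{align*}
\pm e_1, \quad \pm e_2, \quad -e_3, && \text{and} && v_{a,b}, \quad 0 \leq a,b \leq n.
\end{align*}
Let $Z_\tau$ be the corresponding toric threefold. The third co-ordinate exhibits it as a family over $\PP^1$ with general fibre $\PP^1 \times \PP^1$.

The threefold $Z_\tau$ is projective. To see this, let $S$ be the projective toric surface with rays $(\pm 1,0)$, $(0,\pm 1)$, and $(n,1)$, fibred over $\PP^1$ by the second co-ordinate. The fan of $Z_\tau$ refines that of $S \times_{\PP^1} S$. A height function which induces $\tau$, extended by zero on the remaining rays, defines a divisor which is relatively ample for the map $Z_\tau \to S \times_{\PP^1} S$.

The threefolds $Z_\tau$ for different $\tau$ are all $K$-equivalent. Indeed their fans differ only inside the cone over the square, and on that cone the support functions of their canonical divisors are one and the same linear function.

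\subsection*{A Model with a Tilting Bundle}

Start from the fan of $(\PP^1)^3$, which contains the ray $v_{0,0} = e_3$. Insert the rays $v_{a,0} = v_{a-1,0} + e_1$ for $a = 1,\ldots,n$. Then, for $b = 1,\ldots,n$ in turn, insert the rays $v_{a,b} = v_{a,b-1} + e_2$ for $a = 0,\ldots,n$. Each insertion is the blow-up of an invariant curve. The result is $Z_{\tau_0}$, where $\tau_0$ divides each unit square by its antidiagonal. The threefold $(\PP^1)^3$ has a tilting bundle, so by Theorem~\ref{thm:blowups} the same is true of $Z_{\tau_0}$.

\subsection*{Conclusions}

Applying Corollary~\ref{cor:main} with $Y = Z_{\tau_0}$, we find:

\begin{cor}
For every $n$ and every regular unimodular triangulation $\tau$ of $[0,n]^2$, the threefold $Z_\tau$ has a torsion-free tilting sheaf. Every iterated equivariant blow-up $X$ of $Z_\tau$ has a tilting sheaf, and every smooth projective threefold which is $K$-equivalent to such an $X$ has a tilting object. \qed
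\end{cor}

\begin{thebibliography}{99}

\bibitem{Aspinwall} P.~S. Aspinwall, A point's point of view of stringy geometry, \emph{J. High Energy Phys.} (2003), no.~1, 002.

\bibitem{Baer} D.~Baer, Tilting sheaves in representation theory of algebras, \emph{Manuscripta Math.} 60 (1988), 323--347.

\bibitem{Beilinson} A.~A. Beilinson, Coherent sheaves on $\PP^n$ and problems of linear algebra, \emph{Funct. Anal. Appl.} 12 (1978), 214--216.

\bibitem{BT} A.~Bernardi and S.~Tirabassi, Derived categories of toric Fano 3-folds via the Frobenius morphism, \emph{Matematiche (Catania)} 64 (2009), 117--154.

\bibitem{Bondal} A.~I. Bondal, Representations of associative algebras and coherent sheaves, \emph{Math. USSR-Izv.} 34 (1990), 23--42.

\bibitem{BH} L.~Borisov and Z.~Hua, On the conjecture of King for smooth toric Deligne--Mumford stacks, \emph{Adv. Math.} 221 (2009), 277--301.

\bibitem{Bridgeland} T.~Bridgeland, Flops and derived categories, \emph{Invent. Math.} 147 (2002), 613--632.

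\bibitem{CMR} L.~Costa and R.~M. Mir\'o-Roig, Tilting sheaves on toric varieties, \emph{Math. Z.} 248 (2004), 849--865.

\bibitem{Efimov} A.~I. Efimov, Maximal lengths of exceptional collections of line bundles, \emph{J. Lond. Math. Soc. (2)} 90 (2014), 350--372.

\bibitem{HRS} D.~Happel, I.~Reiten, and S.~O. Smal{\o}, Tilting in abelian categories and quasitilted algebras, \emph{Mem. Amer. Math. Soc.} 120 (1996), no.~575.

\bibitem{HP:counterexample} L.~Hille and M.~Perling, A counterexample to King's conjecture, \emph{Compos. Math.} 142 (2006), 1507--1521.

\bibitem{HP:tilting} L.~Hille and M.~Perling, Tilting bundles on rational surfaces and quasi-hereditary algebras, \emph{Ann. Inst. Fourier (Grenoble)} 64 (2014), 625--644.

\bibitem{Kawamata:DK} Y.~Kawamata, $D$-equivalence and $K$-equivalence, \emph{J. Differential Geom.} 61 (2002), 147--171.

\bibitem{Kawamata:toric} Y.~Kawamata, Derived categories of toric varieties, \emph{Michigan Math. J.} 54 (2006), 517--535.

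\bibitem{Kawamata:toric2} Y.~Kawamata, Derived categories of toric varieties II, \emph{Michigan Math. J.} 62 (2013), 353--363.

\bibitem{King} A.~King, Tilting bundles on some rational surfaces. Unpublished manuscript (1997).

\bibitem{Kollar} J.~Koll\'ar, Flops, \emph{Nagoya Math. J.} 113 (1989), 15--36.

\bibitem{Orlov} D.~O. Orlov, Projective bundles, monoidal transformations, and derived categories of coherent sheaves, \emph{Russian Acad. Sci. Izv. Math.} 41 (1993), 133--141.

\bibitem{PN} N.~Prabhu-Naik, Tilting bundles on toric Fano fourfolds, \emph{J. Algebra} 471 (2017), 348--398.

\bibitem{Toda:small} Y.~Toda, Stability conditions and crepant small resolutions, \emph{Trans. Amer. Math. Soc.} 360 (2008), 6149--6178.

\bibitem{Toda:BPS} Y.~Toda, Birational Calabi--Yau threefolds and BPS state counting, \emph{Commun. Number Theory Phys.} 2 (2008), 63--112.

\bibitem{Uehara} H.~Uehara, Exceptional collections on toric Fano threefolds and birational geometry, \emph{Internat. J. Math.} 25 (2014), 1450072.

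\bibitem{VdB} M.~Van den Bergh, Three-dimensional flops and noncommutative rings, \emph{Duke Math. J.} 122 (2004), 423--455.

\end{thebibliography}

\end{document}
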